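\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{On conditioning an asymptotically self-similar\\ branching process by its volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider branching processes with infinitely many types whose reproduction is asymptotically self-similar, and condition them on the exact value of their volume. Under Cram\'er's condition, a moment bound and aperiodicity, we prove a local limit theorem for the volume which covers its typical values and its whole upper tail. We then show that an invariance principle for the unconditioned genealogy yields one for the conditioned genealogy, whether the ancestor is macroscopic or not. No generating function or bijection is used. In particular, discrete growth-fragmentations with a given large volume converge, as decorated measured trees, to self-similar growth-fragmentations conditioned on their intrinsic area. When the ancestor is fixed and the limit has no positive jumps, one obtains the conditioned canonical measure of Bertoin, Curien and Kortchemski.
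\end{abstract}

\section{Introduction}

Many random structures can be cut into pieces which, given a parameter such as a boundary length, are independent structures of the same kind. Iterating the decomposition produces a branching process with infinitely many types. When its reproduction becomes scale invariant for large types, this process is described in the limit by a self-similar growth-fragmentation \cite{Be,BBCK}, or more generally by a self-similar Markov tree \cite{BCR}. The volume of the structure then becomes the total mass of the tree, which for growth-fragmentations is the intrinsic area $\A$. Bertoin, Curien and Kortchemski \cite{BCK} have conditioned growth-fragmentations on the value of $\A$, both for a positive initial size and under a canonical measure for which the initial size is zero. We prove here that these conditioned objects are universal scaling limits of discrete branching processes with a given volume.

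\paragraph{Motivations.} Our model is Aldous' theorem \cite{Aldous} on Galton--Watson trees with $m$ vertices, with its extensions to heavy tails \cite{Duq} and to finitely many types \cite{Mie}. For asymptotically self-similar processes, the available invariance principles are of a different nature: the type of the ancestor tends to infinity and the volume is left free. See Dadoun \cite{Dad}, the general theory of Bertoin, Curien and Riera \cite{BCR}, and \cite{BCK18,BBCK,CC,ADH} for planar maps, parking and loop models. In the work of Haas and Miermont \cite{HM} the type is the volume, so the question does not arise. To fix the volume one needs its point probabilities. In solvable models they come from exact enumeration, as in \cite{Cur,BBD}, but to our knowledge no general result was available. The main difficulty is that, from a fixed ancestor, a large volume is a rare event on which the types climb through all scales, and on each scale we only have weak convergence, with no rate.

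\paragraph{A local limit theorem for the volume.} Let $\K$ be a countably infinite set of types and $s:\K\to[1,\infty)$ a function with finite sublevel sets, called the \emph{size}. We write $k\to\infty$ for $s(k)\to\infty$. Under $\P_k$ we consider a multi-type branching process with one ancestor of type $k$. Each individual has finitely many children and a weight in $\Z_+$, which may depend on each other. The \emph{volume} $V$ is the sum of all the weights. Let $W$ be the weight of the ancestor and $s_1\geq s_2\geq\cdots$ the sizes of its children, completed by zeros. Put
$$S=s(k)+W+\sum_{i\geq1}s_i,\qquad \sigma=1\vee s_2 .$$
We make the following assumptions.
\begin{itemize}
\item[(A0)] Under each $\P_k$, the volume and the number of individuals have finite means, and $\E_k[V]\sim s(k)$ as $k\to\infty$.
\item[(A1)] As $k\to\infty$, the sequence $(W,s_1,s_2,\ldots)/s(k)$ converges in law in $\ell^1$ to some $(w,\gamma_1,\gamma_2,\ldots)$.
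\item[(A2)] The function $\mu(t)=\E[\sum_i\gamma_i^t]$ satisfies Cram\'er's condition $\mu(\rho)=1$ for some $\rho>1$. There is no $\lambda>0$ such that the $\gamma_i$ all lie in $\{0\}\cup\lambda^{\Z}$ a.s.
\item[(A3)] For some $p>\rho$ and $b>1$, we have $\sup_k\E_k[(S/s(k))^p(S/\sigma)^b]<\infty$.
\item[(A4)] For all but finitely many $k$, the law of $V$ under $\P_k$ is not carried by a coset of $d\Z$ with $d\geq2$.
\end{itemize}
Thus types are measured by the mean volume which they generate. For growth-fragmentations, an individual is a whole cell, and $\rho=\omega_+/\omega_-$ is the ratio of the two roots of the cumulant. We shall see that $V/s(k)$ converges in law to a variable $\A$ with mean $1$ such that
\begin{equation}\label{E:smooth}
\A=w+\sum_{i\geq1}\gamma_i\A_i ,
\end{equation}
where the $\A_i$ are copies of $\A$, independent of each other and of $(w,\gamma_1,\ldots)$. Let $M$ be the mean matrix of the process, and $\K_\infty$ the set of types from which infinitely many types are accessible. We shall also see that $\K\setminus\K_\infty$ is finite.

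\begin{theorem}\label{T:llt} Assume {\rm(A0)--(A4)}.
\begin{enumerate}
\item[(i)] The variable $\A$ has a bounded and uniformly continuous density $a$ on $\R$, and
$$\lim_{k\to\infty}\ \sup_{m\in\Z}\big|s(k)\P_k(V=m)-a(m/s(k))\big|=0 .$$
\item[(ii)] As $m/s(k)\to\infty$, uniformly in $k\in\K_\infty$,
$$\P_k(V=m)\sim\frac{\rho}{m}\,\P_k(V>m).$$
For each $k\in\K_\infty$, the sequence $\P_k(V=m)$ is regularly varying with index $-1-\rho$.
\item[(iii)] Suppose that $h\geq0$ solves $Mh=h$ and that $h(k)\sim H(s(k))$ as $k\to\infty$, with $H$ regularly varying of index $\rho$. Then, in the same regime as in {\rm(ii)},
$$\P_k(V=m)\sim\frac{c_*}{\mu'(\rho)}\,\frac{h(k)}{mH(m)},\qquad\text{where }c_*=\E\Big[\A^\rho-\sum_i(\gamma_i\A_i)^\rho\Big]\in(0,\infty).$$
\end{enumerate}
\end{theorem}

The factor $(S/\sigma)^b$ in (A3) prevents a large individual from turning into volume without branching. It cannot simply be dropped, see Remark \ref{R:sharp}.

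The proof of (i) is a discrete version of the Fourier argument of Liu \cite{Liu}. A local limit theorem in the same spirit was obtained for Quicksort by Bollob\'as, Fill and Riordan \cite{BFR}. Parts (ii) and (iii) are discrete counterparts of the asymptotics of $a$ found in \cite{BCK}, whose proof uses exact self-similarity and the absence of positive jumps. We start instead from the idea of implicit renewal theory, due to Goldie \cite{Gol} and extended to trees by Jelenkovi\'c and Olvera-Cravioto \cite{JO}, where the constant $c_*$ appears. The new point is to run it on the event $\{V=m\}$, and for functionals of the entire genealogy.

\paragraph{Conditioning on the volume.} We phrase the invariance principle so that it applies to several topologies. Write $T$ for the genealogy, $T_u$ for the genealogy stemming from an individual $u$, and $T\setminus u$ for what remains when $T_u$ is erased. A \emph{shape} is a family $(\Theta_y)_{y\geq1}$ of measurable maps from genealogies to a complete separable metric space $(\mathbb S,d)$, for which there are functionals $e_y\geq0$ with the following properties.
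\begin{itemize}
\item[(S1)] For every individual $u$ other than the ancestor, $d(\Theta_y(T),\Theta_y(T\setminus u))\leq e_y(T_u)$. For every child $i$ of the ancestor, $d(\Theta_y(T),\Theta_y(T_i))\leq e_y(T\setminus i)\leq e_y(T)$.
\item[(S2)] There are $C$ and $\eta\in(0,1]$ such that $\E_k[1\wedge e_y(T)]\leq C(s(k)/y)^\eta$ for all $k$ and $y$.
\item[(S3)] For each $x>0$, the law of $(\Theta_y(T),V/y)$ under $\P_k$ has a weak limit $\mathbf P_x$ as $y\to\infty$ with $s(k)/y\to x$.
\end{itemize}
The reader may think of $\Theta_y(T)$ as the genealogical tree, drawn at the scale where volumes are of order $y$, and of $e_y$ as its diameter plus its mass. Then (S1) is automatic, (S2) is a weak moment bound, and (S3) is the unconditioned invariance principle.

\begin{theorem}\label{T:cond} Assume {\rm(A0)--(A4)} and let $(\Theta_y)$ be a shape. Under $\mathbf P_x$, the conditional law of the first coordinate given that the second equals $r$ has a version $\Pi_{x,r}$ which is weakly continuous on $\{(x,r):a(r/x)>0\}$. Let $m\to\infty$, with $k=k(m)$.
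\begin{enumerate}
\item[(i)] If $s(k)/m\to x>0$ and $a(1/x)>0$, then the law of $\Theta_m(T)$ under $\P_k(\,\cdot\mid V=m)$ converges to $\Pi_{x,1}$.
\item[(ii)] We have $a(r)>0$ for large $r$, and $\Pi_{x,1}$ has a weak limit $\Pi_0$ as $x\to0+$. If $k\in\K_\infty$ and $s(k)/m\to0$, for instance if $k$ is fixed, then the law of $\Theta_m(T)$ under $\P_k(\,\cdot\mid V=m)$ converges to $\Pi_0$.
\end{enumerate}
\end{theorem}

\paragraph{Discrete growth-fragmentations.} Consider now particles with types in $\mathbb N=\{1,2,\ldots\}$. When it dies, a particle of type $k$ leaves a random weight $\varpi\in\Z_+$ and two particles with random types $k'\geq k''\geq0$. Particles of type $0$ are discarded. We suppose that
\begin{equation}\label{E:cons}
\varpi+|k''-(k-k')_+|\leq C_*
\end{equation}
for a constant $C_*$, so that splittings are conservative up to a bounded error. The lifetime of the particle is $k^{-\delta}\mathbf e$, where $\delta\geq0$, and the factors $\mathbf e$ are either all equal to $1$ or independent standard exponential variables. The genealogy is a real tree $\T$, decorated by the types, with a mass $\varpi$ at the death point of each particle. Its total mass is $V$. Let $X$ be the Markov chain $k\to k'$, absorbed at $0$. We assume:
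\begin{itemize}
\item[(G1)] For some $\alpha>\delta$, as $X_0=k\to\infty$, the process $(X_{\lfloor k^\alpha t\rfloor}/k)_{t\geq0}$ converges in Skorokhod's sense to the self-similar Markov process $Y(t)=\exp\xi(\int_0^tY^{-\alpha})$. Here $\xi$ is a L\'evy process without killing, with Laplace exponent $\Psi$ and L\'evy measure $\Lambda$, and $\Lambda((-\infty,0))=\infty$. The cumulant
$$\kappa(t)=\Psi(t)+\int_{(-\infty,0)}(1-\e^z)^t\Lambda(\d z)$$
has two roots $\omega_+>\omega_->\alpha$ and is finite near $\omega_+$.
\item[(G2)] For some $\omega_0>\omega_+$, we have $\sup_kk^\alpha\,\E_k[(X_1/k)^{\omega_0};X_1>2k]<\infty$.
\item[(G3)] The number of particles has a finite mean under each $\P_k$, the sequence $\E_k[V]$ is regularly varying with index $\omega_-$, and (A4) holds.
\end{itemize}
Let $\ell$ be an asymptotic inverse of $k\mapsto\E_k[V]$. Write $\T^{(y)}$ for $\T$ with distances divided by $\ell(y)^{\alpha-\delta}$, decoration by $\ell(y)$, and masses by $y$. We use the Gromov--Hausdorff--Prokhorov topology for decorated trees from \cite{BCR}, which is recalled in Section \ref{S:gf}.

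\begin{theorem}\label{T:gf} Assume {\rm(G1)--(G3)}. Let $m\to\infty$ with $k/\ell(m)\to x\in[0,\infty)$, where $k=k(m)$ is a type from which arbitrarily large types are accessible. Then $\T^{(m)}$ converges in law under $\P_k(\,\cdot\mid V=m)$.

For $x>0$, the limit is the tree of the growth-fragmentation with characteristics $(\Psi,\delta-\alpha)$, started from $x$ and conditioned on $\A=1$, in the sense of the continuous version of the conditional law. For $x=0$ it is the weak limit of these laws as $x\to0+$. When $\xi$ has no positive jumps, the latter is the law of the tree under the conditioned canonical measure $\mathcal N_0^-(\,\cdot\mid\A=1)$ of \cite{BCK}.
\end{theorem}

It was expected in \cite{BCK} that $\mathcal N_0^-$ describes planar maps without a boundary. Theorem \ref{T:gf} confirms this for peeling trees and for the slicing at first-passage distances, in uniform triangulations and in stable maps with $m$ vertices. We do not treat the slicing at graph distances.

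\paragraph{Outline.} Section \ref{S:not} sets up the notation and the unconditioned estimates. Section \ref{S:vol} contains the proof of Theorem \ref{T:llt}(i) and the two tools needed for large volumes. The proofs of Theorems \ref{T:llt} and \ref{T:cond} are completed together in Section \ref{S:cond}. Section \ref{S:gf} deals with growth-fragmentations and maps.

\section{Notation, assumptions, and background}\label{S:not}

Assumptions (A0)--(A4) are in force until the end of Section \ref{S:cond}. Constants $C$ may change from line to line, but never depend on types, volumes or scales.

\paragraph{Genealogies.} Each individual carries a life history. This is a random element of a Polish space, whose law depends only on the type, and which determines the weight and the types of the children. Individuals are labelled by the Ulam tree $\mathbb U$, siblings being ranked by non-increasing size. We write $k_u$, $s_u$, $W_u$ for the type, size and weight of $u$, and $V_u$ for the volume of $T_u$. If $u$ is absent, then $s_u$, $W_u$, $V_u$ and all functionals of $T_u$ are set to $0$. The $\sigma$-field $\GG_n$ is generated by the life histories of the individuals with $|u|<n$. The branching property says that given $T\setminus u$, which determines $k_u$, the genealogy $T_u$ has law $\P_{k_u}$. For a function $f$ on $\K$,
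$$Mf(k)=\E_k\Big[\sum_if(k_i)\Big],\qquad Gf(k)=\sum_{n\geq0}M^nf(k)=\E_k\Big[\sum_uf(k_u)\Big],$$
where the sums run over the individuals which are present. Since $S\geq s(k)$ and $S\geq\sigma$, (A3) gives
\begin{equation}\label{E:mom}
\E_k[S^t]\leq\E_k[S^{t+1}/\sigma]\leq Cs(k)^t\quad(0\leq t\leq p),\qquad \E_k[\sigma^{-b}]\leq Cs(k)^{-b}.
\end{equation}
In particular $\gamma_2>0$ a.s., and $\mu$ is finite on $[1,p]$.

\paragraph{The limiting cascade.} By Skorokhod's theorem, we can realize one life history of each type on a single space so that (A1) holds a.s., and hence in mean by \eqref{E:mom}. Attach to each $u\in\mathbb U$ an independent copy of this family, with limit $(w_u,\gamma_{u,1},\gamma_{u,2},\ldots)$, and let $u$ use the life history indexed by its type. This couples all the laws $\P_k$ with the cascade $\Gamma_\varnothing=1$, $\Gamma_{ui}=\Gamma_u\gamma_{u,i}$. For every $n$, as $k\to\infty$,
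\begin{equation}\label{E:coupl}
\E\sum_{|u|=n}\bigg(\Big|\frac{s_u}{s(k)}-\Gamma_u\Big|+\Big|\frac{W_u}{s(k)}-\Gamma_uw_u\Big|+\Big|\frac{\E[V_u\mid\GG_n]}{s(k)}-\Gamma_u\Big|\bigg)\longrightarrow0 .
\end{equation}
Indeed, given the previous generations, the mean $\ell^1$ distance between $(W_u,s_{u1},\ldots)/s(k)$ and $\Gamma_u(w_u,\gamma_{u,1},\ldots)$ is at most $C|s_u/s(k)-\Gamma_u|+\Gamma_u\epsilon(k_u)$, for a bounded function $\epsilon$ vanishing at infinity. By (A0), the third term of \eqref{E:coupl} obeys a bound of the same form. Since $k_u\to\infty$ a.s.\ on $\{\Gamma_u>0\}$, \eqref{E:coupl} follows by induction and dominated convergence.

Thus $\E[V\mid\GG_n]/s(k)$ converges in $L^1$ to $\A^{(n)}=\sum_{|u|<n}\Gamma_uw_u+\sum_{|u|=n}\Gamma_u$. Taking $n=1$ gives $\E[w]+\mu(1)=1$, so $(\A^{(n)})$ is a martingale. We call $\A$ its limit, and $\A_u$ the same variable for the cascade above $u$. The function $\mu$ is strictly convex on $[1,p]$, so $\mu<1$ on $(1,\rho)$, $\mu>1$ on $(\rho,p]$, and $0<\mu'(\rho)<\infty$.

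\begin{lemma}\label{L:basic} For every $t\in(1,\rho)$, there are $C$ and $\lambda<1$ such that
\begin{equation}\label{E:lyap}
Gs^t\leq Cs^t,\qquad M^ns^t\leq C\lambda^ns^t,\qquad\E_k[V^t]\leq Cs(k)^t .
\end{equation}
The variable $\A$ has mean $1$ and satisfies \eqref{E:smooth}. For every $n$, $\sum_{|u|=n}|V_u/s(k)-\Gamma_u\A_u|\to0$ in $L^1$ as $k\to\infty$.
\end{lemma}

\begin{proof} Since $Ms^t/s^t\to\mu(t)<1$, we have $Ms^t\leq\lambda_0s^t+C\ind_F$ for some $\lambda_0<1$ and a finite set $F$. By iteration, $Gs^t\leq C(s^t+G\ind_F)$. As $s^t\geq1$ is superharmonic off $F$, the mean number of individuals which are the first of their lineage to have a type in $F$ is at most $s(k)^t$. Hence $G\ind_F\leq s^t\max_FG\ind_F\leq Cs^t$ by (A0). The function $f=Gs^t$ therefore satisfies $s^t\leq f\leq Cs^t$ and $Mf=f-s^t\leq(1-1/C)f$, which gives the first two bounds.

Let $S_n=\sum_{|u|<n}W_u+\sum_{|u|=n}s_u$. By Minkowski's inequality and \eqref{E:mom}, $\E_k[S_{n+1}^t\mid\GG_n]\leq CS_n^t$. So $c_N=\sup_ks(k)^{-t}\E_k[(\sum_{|u|<N}W_u)^t]$ is finite. Rosenthal's inequality for nonnegative variables, applied given $\GG_n$, yields $c_N\leq c_{N+n}\leq C_n+C\lambda^nc_N$, where $C_n$ does not depend on $N$. Choosing $n$ large shows that $c_N$ is bounded, which is the third bound.

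By Fatou's lemma $(\A^{(n)})$ is bounded in $L^t$, so it converges in $L^1$, and \eqref{E:smooth} follows. For $t\leq2$, the von Bahr--Esseen inequality gives $\E_k|V-\E[V\mid\GG_N]|^t\leq C\lambda^Ns(k)^t$. We apply this to each $T_u$ with $|u|=n$, and conclude from \eqref{E:coupl} by letting $k$ and then $N$ tend to infinity.
\end{proof}

\paragraph{Test functions.} Let $\varepsilon\in(0,1/2)$ be such that $1<\rho-\varepsilon$ and $\rho+\varepsilon<p$, and set
$$q=\rho-\varepsilon,\qquad q'=\rho+\varepsilon,\qquad\psi(x)=x^q\wedge x^{q'},\qquad\nu(\d x)=\rho x^{-1-\rho}\d x\quad(x>0).$$
Note that $\psi$ is $\nu$-integrable. The results of Section \ref{S:vol} hold for every such $\varepsilon$.

Given $y_n\to\infty$, functions $f_n$ on $\K$ and a continuous function $f$ on $(0,\infty)$, we write $f_n\Rightarrow f$ if $f_n(j)-f(s(j)/y_n)\to0$ uniformly for $s(j)/y_n$ in compact subsets of $(0,\infty)$. Put $\mathbf Mf(x)=\E[\sum_{\gamma_i>0}f(x\gamma_i)]$. By (A1), and since $(S/s(k))^{q'}$ is uniformly integrable,
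\begin{equation}\label{E:M}
f_n\Rightarrow f\ \text{ and }\ |f_n|\leq C\big((s/y_n)^q+(s/y_n)^{q'}\big)\qquad\text{imply}\qquad Mf_n\Rightarrow\mathbf Mf .
\end{equation}

\paragraph{A telescoping identity.} For a functional $\Phi$ of genealogies, set
$$\nabla\Phi(T)=\Phi(T)-\sum_i\Phi(T_i),\qquad D_\Phi(j,l)=\E_j[\nabla\Phi;V=l].$$
Since $T$ is finite, $\Phi(T)=\sum_u\nabla\Phi(T_u)$. The variable $V-V_u$ is a function of $T\setminus u$. So if $\Phi$ is bounded on $\{V\leq l\}$, the branching property and (A0) give
\begin{equation}\label{E:tel}
\E_k[\Phi;V=l]=\E_k\Big[\sum_uD_\Phi\big(k_u,\,l-(V-V_u)\big)\Big].
\end{equation}
We shall never need the law of the shifts $V-V_u$, because all our estimates on $D_\Phi$ will be uniform in its second argument.

\paragraph{Weak convergence.} We shall use the following fact \cite[Section 8.6]{Bog}. Let $(\pi_n)$ be probability measures on a complete separable metric space. If $\pi_n(\varphi)$ converges for every bounded Lipschitz function $\varphi$, then $(\pi_n)$ is tight, and hence converges weakly to a probability measure.

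\section{The volume of a genealogy and its point probabilities}\label{S:vol}

We first bound the characteristic function of $V$, which settles the case of typical volumes. In Section \ref{S:local} we show that on $\{V=m\}$ with $m\gg s(k)$, one child carries almost all the volume. This makes $D_\Phi(j,\cdot)$ small when $s(j)\ll m$, so that the sum \eqref{E:tel} is governed by individuals with size of order $m$. Section \ref{S:green} describes the mean number of those individuals.

\subsection{Typical volumes}

\begin{lemma}\label{L:four} The function $\phi_k(\theta)=\E_k[\e^{\mathrm i\theta V}]$ satisfies $|\phi_k(\theta)|\leq C(s(k)|\theta|)^{-b}$ for all $k\in\K$ and $0<|\theta|\leq\pi$.
\end{lemma}

\begin{proof} We first check that the closed group $\{t:|\E[\e^{\mathrm it\A}]|=1\}$ is trivial. By \eqref{E:smooth}, if it contains $t$ then it contains every $t\gamma_i$ a.s. If it were discrete and nontrivial, $\gamma_1$ and $\gamma_2$ would be positive integers, whereas $\mu(1)\leq1$. If it were $\R$, we would have $\A=1$ and $w+\sum\gamma_i=1$. Since $\gamma_2>0$, all the $\gamma_i$ would then be less than $1$, and $\mu(\rho)<1$.

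Set $B(t)=\sup\{|\phi_k(\theta)|:|\theta|\leq\pi,\ s(k)|\theta|\geq t\}$, and let $C_0\geq1$ be a constant for the last bound of \eqref{E:mom}. For $t_0\geq\pi\geq|\theta|$ and $s(k)|\theta|\geq t$, we have
\begin{equation}\label{E:small}
\P_k(s_2|\theta|<t_0)\leq\P_k(\sigma|\theta|\leq t_0)\leq C_0(t_0/t)^b .
\end{equation}
Choose $t_1\geq\pi$ such that all the types with size at least $t_1/\pi$ are aperiodic in the sense of (A4), and then $t_2$ such that $C_0(t_1/t_2)^b\leq1/4$. There is $c>0$ such that $|\phi_j(\theta)|\leq1-c$ whenever $|\theta|\leq\pi$ and $t_1\leq s(j)|\theta|\leq t_2$. Indeed, from any sequence of such pairs $(j,\theta)$ we can extract one along which $s(j)\theta$ converges and either $j$ is constant or $j\to\infty$. In the first case we use (A4), and in the second the convergence of $V/s(j)$ to $\A$.

We claim that $B(t_1)\leq1-c/2$. Fix $k$ and $\theta$ with $s(k)|\theta|\geq t_1$, and explore $T$ breadth first from the ancestor as follows. If the current individual $u$ has $s_u|\theta|\leq t_2$, stop and declare success. Otherwise reveal its life history, and put its first two children in the queue if $s_{u2}|\theta|\geq t_1$. Let $z_n$ be the supremum over $k$ of the probability that the queue empties without success within $n$ generations. By \eqref{E:small}, $z_{n+1}\leq1/4+z_n^2$ with $z_0=0$, so $z_n\leq1/2$. As $T$ is finite, success has probability at least $1/2$. On that event the subtree of the last individual is unexplored. Conditioning on everything else proves the claim.

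Conditioning on $\GG_1$ and keeping only two children, we get for $t_0\geq\pi$ and $s(k)|\theta|\geq t$
\begin{equation}\label{E:rec}
|\phi_k(\theta)|\leq C_0(t_0/t)^b+B(t_0)\,\E_k\big[B(s_2|\theta|);s_2|\theta|\geq t_0\big].
\end{equation}
Letting $t$ and then $t_0$ tend to infinity gives $B(\infty)\leq B(\infty)^2$, so $B(\infty)=0$. Now fix $t_0$ with $B(t_0)\leq1/(2C_0)$ and put $K=2C_0t_0^b$. If $B(t)\leq Kt^{-b}+z$ for all $t>0$, then \eqref{E:rec} and \eqref{E:mom} give the same bound with $z/2$ in place of $z$. Starting from $z=1$, we obtain $B(t)\leq Kt^{-b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:llt}(i)] By Lemmas \ref{L:basic} and \ref{L:four}, the functions $\phi_k(t/s(k))\ind_{\{|t|\leq\pi s(k)\}}$ converge in $L^1(\d t)$ to the characteristic function of $\A$. The statement follows by Fourier inversion.
\end{proof}

The same inversion formula shows that
\begin{equation}\label{E:anti}
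\P_k(V=m)\leq C/s(k)\qquad\text{for all }k\text{ and }m.
\end{equation}

\begin{remark}\label{R:sharp} Modify the process as follows. With probability $s(k)^{-1/2}/2$, an individual of type $k$ is childless, and its weight is an unbiased random rounding of $\E_k[V]$. The mean volumes are unchanged, and all the assumptions still hold, except that (A3) only holds with $b=0$. But now $\max_m\P_k(V=m)\geq s(k)^{-1/2}/4$, so Theorem \ref{T:llt}(i) fails.
\end{remark}

\subsection{Local bounds for large volumes}\label{S:local}

Let $\Delta=V-\max_iV_i$ be the volume outside the heaviest subtree.

\begin{lemma}\label{L:local} For all $k\in\K$ and $m\geq1$,
$$\P_k(V=m)\leq\frac Cm\Big(\frac{s(k)}m\Big)^q\qquad\text{and}\qquad\E_k[\Delta;V=m]\leq C\psi\Big(\frac{s(k)}m\Big).$$
\end{lemma}

\begin{proof} We improve the exponent in stages, from $q-1$ to $q$ and then to $q'$. Write $\P'$ and $\E'$ for conditioning on $\GG_1$. Under $\P'$ the $V_i$ are independent, and \eqref{E:lyap} and \eqref{E:anti} give
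$$\E'[V]\leq CS,\qquad\E'[V^q]\leq CS^q,\qquad\sup_l\P'(V_i=l)\leq C/\sigma\quad(i=1,2).$$

\emph{Step 1.} If $V=m$, then $V-V_i\geq m/2$ for $i=1$ or $i=2$. Since $V_i$ is independent of $V-V_i$, we get $\P'(V=m)\leq C\sigma^{-1}(S/m)^q$. With \eqref{E:mom} and \eqref{E:anti}, this yields
\begin{equation}\label{E:step1}
m\P_k(V=m)\leq C\big(1\wedge(s(k)/m)^{q-1}\big).
\end{equation}

\emph{Step 2.} Put $c=1/(2\rho+4)$. We have $\E'[\Delta;V=m]\leq I_0+\sum_{i\geq1}I_i$, where
$$I_0=m\P'\big(V=m,\ \max_iV_i\leq cm\big),\qquad I_i=\E'[V-V_i;\,V_i>cm,\,V=m].$$
If $S\geq m/4$, then $I_0\leq Cm/\sigma\leq CS/\sigma$. If $S<m/4$, the event in $I_0$ forces $\sum_{i\geq2}V_i\ind_{\{V_i\leq cm\}}\geq m/2$. By Chernoff's bound, a sum of independent variables in $[0,z]$ with total mean at most $v$ is at least $x$ with probability at most $(\e v/x)^{x/z}$. Integrating out $V_1$ first, we obtain $I_0\leq C(m/\sigma)(S/m)^{\rho+2}$. In both cases $I_0\leq C(S/\sigma)\psi(S/m)$, and so by \eqref{E:mom}
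\begin{equation}\label{E:I0}
\E_k[I_0]\leq C\psi(s(k)/m).
\end{equation}

\emph{Step 3.} By \eqref{E:step1}, $I_1\leq\E'[V]\sup_{l>cm}\P'(V_1=l)\leq C(S/m)^q$. For $i\geq2$, write $V-V_i=V_1+(V-V_1-V_i)$ and integrate out $V_1$ first. By \eqref{E:step1} again,
$$I_i\leq\P'(V_i>cm)\Big(\sup_ll\,\P'(V_1=l)+\E'[V]\sup_l\P'(V_1=l)\Big)\leq C\Big(\frac{s_i}m\Big)^q\frac S\sigma .$$
Summing over $i$ and using \eqref{E:mom} and \eqref{E:I0}, we get
\begin{equation}\label{E:step3}
\E_k[\Delta;V=m]\leq C(s(k)/m)^q .
\end{equation}

\emph{Step 4.} The functional $\Phi=(V-m/2)_+$ satisfies $0\leq\nabla\Phi\leq\Delta\ind_{\{V>m/2\}}$. By \eqref{E:step3}, $D_\Phi(j,l)\leq C(s(j)/m)^q$ for every $l$. Then \eqref{E:tel} and \eqref{E:lyap} give
$$\tfrac m2\,\P_k(V=m)\leq Cm^{-q}Gs^q(k)\leq C(s(k)/m)^q,$$
which is the first assertion.

\emph{Step 5.} Using this assertion for each child, we find
$$I_i\leq\E'[V\wedge m]\sup_{l>cm}\P'(V_i=l)\leq C(1\wedge S/m)(s_i/m)^q .$$
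Since $q'-q\leq1$, it follows that $\sum_{i\geq1}I_i\leq C(S/m)^{q'}$. So \eqref{E:step3} also holds with $q'$ in place of $q$.
\end{proof}

\subsection{Asymptotic behavior of the Green function}\label{S:green}

Let $Z_k(y)=G\ind_{\{s>y\}}(k)$ be the mean number of individuals with size larger than $y$. The next lemma is a renewal theorem in ratio form. Identifying limits through a convolution equation is classical; see Korshunov \cite{Kor} for asymptotically homogeneous Markov chains.

\begin{lemma}\label{L:green} The set $\K\setminus\K_\infty$ is finite. Let $k_n\in\K_\infty$ and $s(k_n)/y_n\to0$. If $f_n\Rightarrow f$ and $|f_n|\leq C\psi(s/y_n)$, then
$$\frac{Gf_n(k_n)}{Z_{k_n}(y_n)}\longrightarrow\int f\,\d\nu .$$
\end{lemma}

\begin{proof} Recall that $\mu(q)<1<\mu(q')$. For $R>1$, let $M_R$ be the mean matrix which only counts the children whose size is at most $R$ times that of their parent. By (A1) and Fatou's lemma, we can choose $R$, $L$ and $c>0$ such that $M_Rs^{q'}\geq(1+c)s^{q'}$ and $Ms^q\leq s^q$ on $\{s>L\}$. The function
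$$g=\big(s^{q'}-L^{q'-q}s^q\big)_+$$
vanishes on $\{s\leq L\}$, and therefore satisfies $M_Rg\geq(1+c)g$ everywhere. If $s(k)>L$ then $Gg(k)=\infty$, and so $k\in\K_\infty$ by (A0).

Let now $k\in\K_\infty$ and let $y/s(k)$ be large. The function $g_y=g\ind_{\{s\leq Ry\}}$ has finite support, and $Mg_y\geq(1+c)g$ on $\{s\leq y\}$. From $Gg_y\geq GMg_y$ we deduce
$$c\,G(g\ind_{\{s\leq y\}})(k)\leq G(g\ind_{\{y<s\leq Ry\}})(k)\leq(Ry)^{q'}Z_k(y).$$
Off the finite set $F=\{s\leq2L\}$ we have $s^{q'}\leq Cg$. Moreover,
$$G\ind_F(k)\leq Cs(k)^q\leq CG(g\ind_{\{s\leq y\}})(k).$$
For $k\notin F$ the last inequality comes from the term of the ancestor. For the finitely many $k\in F\cap\K_\infty$, it holds for large $y$ because some type outside $F$ is accessible. Altogether,
\begin{equation}\label{E:low}
G(s^{q'}\ind_{\{s\leq y\}})(k)\leq Cy^{q'}Z_k(y).
\end{equation}
Every individual larger than $y$ belongs to the subtree of an individual larger than $y$ whose parent is not. By \eqref{E:lyap}, \eqref{E:mom} and \eqref{E:low},
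\begin{equation}\label{E:high}
G(s^q\ind_{\{s>y\}})(k)\leq CG\big(\ind_{\{s\leq y\}}M(s^q\ind_{\{s>y\}})\big)(k)\leq Cy^{q-q'}G(s^{q'}\ind_{\{s\leq y\}})(k)\leq Cy^qZ_k(y).
\end{equation}

Let $\nu_n$ be the image of the measure $G(k_n,\cdot)/Z_{k_n}(y_n)$ by $s/y_n$. By \eqref{E:low} and \eqref{E:high}, $\nu_n(\psi)$ is bounded. The same is true with $\varepsilon/2$ in place of $\varepsilon$, so the finite measures $\psi\cdot\nu_n$ are tight on $(0,\infty)$. Along a subsequence they converge weakly to some $\psi\cdot\nu_\infty$, and the conclusion of the lemma holds along it with $\nu_\infty$ in place of $\nu$. It remains to identify $\nu_\infty$.

Take $f$ continuous with compact support in $(0,\infty)$, and $f_n=f(s/y_n)$. For large $n$ we have $f_n(k_n)=0$, hence $Gf_n(k_n)=GMf_n(k_n)$. Also $|Mf_n|\leq C\psi(s/y_n)$ by \eqref{E:mom}, and $Mf_n\Rightarrow\mathbf Mf$ by \eqref{E:M}. Thus $\nu_\infty(f)=\nu_\infty(\mathbf Mf)$. This says that $\nu_\infty$ is invariant under multiplicative convolution by the intensity measure of the positive $\gamma_i$, whose support generates a dense subgroup by (A2). By Deny's theorem \cite{Deny}, such a Radon measure is a nonnegative combination of the measures $x^{-1-t}\d x$ with $\mu(t)=1$. The condition $\nu_\infty(\psi)<\infty$ forces $q<t<q'$, that is, $t=\rho$. Finally $\nu_n((1,\infty))=1$, so $\nu_\infty=\nu$.
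\end{proof}

Approximating indicator functions, we see that $Z_k$ is regularly varying with index $-\rho$ for each $k\in\K_\infty$. A harmonic function identifies it.

\begin{lemma}\label{L:harm} In the setting of Theorem \ref{T:llt}{\rm(iii)}, $Z_k(y)\sim h(k)/(\rho\mu'(\rho)H(y))$ as $y/s(k)\to\infty$, uniformly in $k\in\K_\infty$.
\end{lemma}

\begin{proof} Take $(k_n,y_n)$ as in Lemma \ref{L:green}. Let $\chi$ be continuous and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $f_n=\chi(s/y_n)h/H(y_n)$, so that $f_n\Rightarrow x^\rho\chi(x)$. Potter's bounds give $h/H(y_n)\leq C((s/y_n)^q\vee(s/y_n)^{q'})$. Hence $f_n$ and $Mf_n$ are at most $C(s/y_n)^q$. On $\{s\leq y_n\}$, harmonicity gives
$$0\leq f_n-Mf_n=M\big((1-\chi(s/y_n))h\big)/H(y_n)\leq C(s/y_n)^{q'} .$$
So Lemma \ref{L:green} applies to $f_n-Mf_n$. Since $G(f_n-Mf_n)(k_n)=h(k_n)/H(y_n)$ for large $n$, we obtain
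$$\frac{h(k_n)}{H(y_n)Z_{k_n}(y_n)}\longrightarrow\rho\,\E\sum_i\gamma_i^\rho\int_0^\infty\big(\chi(x)-\chi(x\gamma_i)\big)\frac{\d x}x=\rho\,\E\sum_i\gamma_i^\rho\log\gamma_i=\rho\mu'(\rho).$$
This is the claim.
\end{proof}

\section{Conditioning on the volume}\label{S:cond}

We now show that conditioning on $V=m$ has asymptotically the same effect as conditioning on $V/m$ being close to $1$. Fix a shape $(\Theta_y)$. We add $V/y$ to $e_y$, which preserves (S1) and (S2). The bounds of (S1) then hold for the pair $(\Theta_y,V/y)$. Throughout, $\varphi$ is a bounded Lipschitz function on $\mathbb S$. The constant shape, with values in a one-point space, is allowed by Lemma \ref{L:basic}, and we shall use it to finish the proof of Theorem \ref{T:llt}.

\subsection{Conditioning on a typical volume}

The idea is that a small subtree can absorb a small change of the volume.

\begin{lemma}\label{L:equi} Let $y_n\to\infty$ and $s(k_n)/y_n\to x\in(0,\infty)$, and let $d_n=o(y_n)$ be integers. Let $\Xi_n$ be uniformly bounded functionals such that $|\Xi_n(T)-\Xi_n(T\setminus v)|\leq Ce_{y_n}(T_v)$ whenever $|v|\geq2$. Then
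$$\sup_{l\in\Z}\ y_n\big|\E_{k_n}[\Xi_n;V=l+d_n]-\E_{k_n}[\Xi_n;V=l]\big|\longrightarrow0 .$$
\end{lemma}

\begin{proof} We drop the index $n$. Let $v=11\cdots1$ have generation $N\geq2$. Since $T_v$ is part of $T_1$, we may integrate out $V_2$ first. By \eqref{E:anti}, H\"older's inequality and \eqref{E:mom},
$$y\,\E_k\big[|\Xi(T)-\Xi(T\setminus v)|;V=l\big]\leq C\,\E_k\big[(1\wedge e_y(T_v))\,y/\sigma\big]\leq C\,\E_k[1\wedge e_y(T_v)]^{1-1/b}.$$
By (S2) and \eqref{E:lyap}, $\E_k[1\wedge e_y(T_v)]\leq C\,\E_k[(s_v/y)^\eta]\leq C\lambda^{N\eta/q}$. The error is thus small for large $N$, uniformly in $n$ and $l$. It is enough to treat $\Xi(T\setminus v)$ for a fixed $N$.

Conditioning on $T\setminus v$, we bound the corresponding difference by $C\,\E_k[\Omega]$, where
$$\Omega=y\sup_l\big|\P_{k_v}(V=l+d)-\P_{k_v}(V=l)\big|,$$
and $\Omega=y$ if $v$ is absent. For every $c>0$, Theorem \ref{T:llt}(i) shows that $\Omega\to0$ uniformly on $\{s_v\geq cy\}$. On the other hand, $\Omega\leq Cy/(1\vee s_v)$ by \eqref{E:anti}. Since $1\vee s_1\geq\sigma$, applying \eqref{E:mom} $N$ times shows that $y/(1\vee s_v)$ is bounded in $L^b$. Hence $\limsup\E_k[\Omega]\leq C_Nc^{b-1}$, and we let $c\to0$.
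\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cond}, up to and including (i)] Let $y_n\to\infty$ and $s(k_n)/y_n\to x>0$. The functions
$$r\longmapsto y_n\E_{k_n}\big[\varphi(\Theta_{y_n});V=\lfloor ry_n\rfloor\big]$$
are bounded by \eqref{E:anti}, and asymptotically equicontinuous by Lemma \ref{L:equi}. So every subsequence has a further subsequence which converges locally uniformly to a continuous function. By (S3), this function is a density of the measure $\int_{\mathbb S}\varphi(z)\mathbf P_x(\d z,\d r)$. It is therefore unique, and the whole sequence converges. For $\varphi=1$ the limit is $a(r/x)/x$.

Consequently $\E_k[\varphi(\Theta_y)\mid V=l]$ converges when $y\to\infty$ and $(s(k)/y,l/y)\to(x,r)$ with $a(r/x)>0$. By the fact recalled at the end of Section \ref{S:not}, the limit is $\Pi_{x,r}(\varphi)$ for a probability measure $\Pi_{x,r}$, and these measures disintegrate $\mathbf P_x$. As the convergence holds along every such sequence $(k,l,y)$, a diagonal argument shows that $\Pi_{x,r}$ is continuous in $(x,r)$. Taking $l=y=m$ gives (i).
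\end{proof}

\subsection{Conditioning on a large volume}

Let $F$ be a bounded Lipschitz function on $\R_+$ which vanishes on $[0,1/2]$, and put
$$\Phi_m(T)=\varphi(\Theta_m(T))\,F(V/m).$$
From now on we take $\varepsilon$ so small that $q'-q\leq\eta(1-\rho/p)$.

\begin{lemma}\label{L:dom} For all $j\in\K$ and $l,m\geq1$,
$$\E_j\big[|\nabla\Phi_m|;V=l\big]\leq\frac Cm\Big(\frac ml\Big)^q\,\psi\Big(\frac{s(j)}m\Big)\ind_{\{l>m/2\}} .$$
\end{lemma}

\begin{proof} If $V\leq m/2$ then $\nabla\Phi_m=0$, so let $V=l>m/2$. As $|\Phi_m(T_i)|\leq CV_i/m$, the children other than the heaviest contribute at most $C\Delta/m$. If no child has volume above $l/2$, then $\Delta\geq m/4$, and the remaining terms are also at most $C\Delta/m$. Otherwise we use (S1). In all cases,
$$|\nabla\Phi_m|\leq C\frac\Delta m+C\sum_i\big(1\wedge e_m(T\setminus i)\big)\ind_{\{V_i>l/2\}} .$$
By Lemma \ref{L:local}, the first term contributes at most $Cm^{-1}\psi(s(j)/l)\leq Cm^{-1}(m/l)^q\psi(s(j)/m)$. In the $i$-th term of the sum, we condition on $T\setminus i$ and use the first bound of Lemma \ref{L:local}. Since $e_m(T\setminus i)\leq e_m(T)$, the sum contributes at most
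$$\frac Cl\,\E_j\big[(S/l)^q(1\wedge e_m(T))\big]\leq\frac Cl\Big(\frac{s(j)}l\Big)^q\,\E_j[1\wedge e_m(T)]^{1-q/p}\leq\frac Cl\Big(\frac{s(j)}l\Big)^q\Big(1\wedge\frac{s(j)}m\Big)^{q'-q},$$
by H\"older's inequality, \eqref{E:mom} and (S2). This is again of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:llt}(ii), (iii) and of Theorem \ref{T:cond}(ii)] We work along a sequence of pairs $(k,m)$ with $k\in\K_\infty$ and $s(k)/m\to0$. We use the notation $\Rightarrow$ at scale $m$, and write $Z=Z_k(m)$.

\emph{Step 1: integrated convergence.} Put $g_m(j)=\E_j[\Phi_m]$ and $g(x)=\mathbf P_x(\varphi\otimes F)$. By (S3) and a diagonal argument, $g$ is continuous and $g_m\Rightarrow g$. Also $|g_m|\leq C(s/m)^q$ by \eqref{E:lyap}, so $g_m-Mg_m\Rightarrow g-\mathbf Mg$ by \eqref{E:M}. Now $(g_m-Mg_m)(j)=\E_j[\nabla\Phi_m]$, which is bounded in absolute value by $C\psi(s(j)/m)$, as we see by summing Lemma \ref{L:dom} over $l$. Since $g_m=G(g_m-Mg_m)$, Lemma \ref{L:green} gives
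\begin{equation}\label{E:int}
\frac{\E_k[\varphi(\Theta_m)F(V/m)]}Z\longrightarrow N(\varphi,F)\coloneqq\int(g-\mathbf Mg)\,\d\nu .
\end{equation}

Let us compute the limit for $\varphi=1$. Then $(g-\mathbf Mg)(x)$ is the mean of $F(x\A)-\sum_iF(x\gamma_i\A_i)$. The absolute value of this variable is at most $Cx(\A-\max_i\gamma_i\A_i)\ind_{\{x\A>1/2\}}$. Lemma \ref{L:local} gives $\E_j[\Delta/m;V>m/2]\leq C\psi(s(j)/m)$ for all $j$ and $m$. By Lemma \ref{L:basic} and Fatou's lemma, our upper bound thus has mean at most $C\psi(x)$. We may then apply Fubini's theorem, and the scaling of $\nu$ gives
\begin{equation}\label{E:N1}
N(1,F)=\E\Big[\A^\rho-\sum_i(\gamma_i\A_i)^\rho\Big]\int F\,\d\nu=c_*\int F\,\d\nu .
\end{equation}
In particular $c_*<\infty$. We have $c_*>0$ because $\rho>1$ and both $\gamma_1\A_1$ and $\gamma_2\A_2$ are positive a.s. It also follows that $\P_k(V>m)\sim c_*Z$.

\emph{Step 2: slow oscillation.} Take $F=1$ on $[3/4,\infty)$, and let $d=o(m)$ be integers. By \eqref{E:tel},
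$$m\big|\E_k[\Phi_m;V=m+d]-\E_k[\Phi_m;V=m]\big|\leq Gf_m(k),\qquad f_m(j)=m\sup_{l\leq m}\big|D_{\Phi_m}(j,l+d)-D_{\Phi_m}(j,l)\big| .$$
Lemma \ref{L:dom} gives $f_m\leq C\psi(s/m)$. On $\{V\leq2m\}$, the functional $\nabla\Phi_m$ is bounded by a constant, so it agrees there with its truncation $\Xi_m$ at this level. Erasing $T_v$ with $|v|\geq2$ changes only two terms of $\nabla\Phi_m$, each by at most $Ce_m(T_v)$. Thus Lemma \ref{L:equi} applies to $\Xi_m$ and shows that $f_m\Rightarrow0$. By Lemma \ref{L:green}, $Gf_m(k)=o(Z)$. Since $d=o(m)$ is arbitrary, the numbers $\pi_m(l)=m\E_k[\varphi(\Theta_m);V=l]/Z$ satisfy
\begin{equation}\label{E:osc}
\lim_{z\to0+}\ \limsup\ \sup_{|l-m|\leq zm}|\pi_m(l)-\pi_m(m)|=0 .
\end{equation}

\emph{Step 3: conclusion.} For $z<1/2$, let $F_z(r)=z^{-2}(z-|r-1|)_+$, which has integral $1$. By \eqref{E:int}, $m^{-1}\sum_lF_z(l/m)\pi_m(l)\to N(\varphi,F_z)$. Together with \eqref{E:osc}, this shows that $\limsup|\pi_m(m)-N(\varphi,F_z)|$ tends to $0$ with $z$. Hence both limits below exist, are finite, and agree:
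$$\lim\frac{m\,\E_k[\varphi(\Theta_m);V=m]}{Z_k(m)}=\lim_{z\to0+}N(\varphi,F_z).$$
The right-hand side does not depend on the sequence $(k,m)$. For $\varphi=1$ it equals $\rho c_*$ by \eqref{E:N1}, so
$$m\P_k(V=m)\sim\rho c_*Z_k(m)\sim\rho\,\P_k(V>m).$$
With the regular variation of $Z_k$ and Lemma \ref{L:harm}, this proves Theorem \ref{T:llt}(ii) and (iii).

Taking the ratio, we see that $\E_k[\varphi(\Theta_m)\mid V=m]$ converges for every bounded Lipschitz $\varphi$. So the conditional laws converge weakly to a probability measure $\Pi_0$, which does not depend on the sequence.

The variable $\A$ is unbounded, because $\A\geq\gamma_1\A_1$ and $\P(\gamma_1>1)>0$. For large $r$, letting $k\to\infty$ with $m=\lfloor rs(k)\rfloor$ in Theorem \ref{T:llt}(i) and (ii) gives $ra(r)\geq\frac\rho2\P(\A>r)>0$. Finally, let $x_n\to0$. By Theorem \ref{T:cond}(i), we can choose $k_n\in\K_\infty$ and $m_n$ with $s(k_n)/m_n\leq2x_n$ such that the conditional law of $\Theta_{m_n}$ is within Prokhorov distance $1/n$ of $\Pi_{x_n,1}$. Therefore $\Pi_{x_n,1}\to\Pi_0$.
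\end{proof}

\section{Discrete growth-fragmentations}\label{S:gf}

We now assume (G1)--(G3) and prove Theorem \ref{T:gf}. Put $\beta=\alpha-\delta$ and $\rho=\omega_+/\omega_-$, and let $s\geq1$ be a non-decreasing function with $s(k)\sim\E_k[V]$.

A \emph{cell} is a line of particles obtained by always following the child $k'$, so that its successive types form the chain $X$. Its type is that of its first particle, and its weight is the sum of the weights $\varpi$ along it. Its children are the cells started by the particles $k''$, ranked by type. We shall apply Theorem \ref{T:cond} to the branching process of cells.

\subsection{Checking the assumptions}

Write $X^*=\max X$, and let $J$ be the number of steps of the cell and $\zeta$ its lifetime. Since $\Psi(\omega_+)<\kappa(\omega_+)=0$, we may fix $\omega\in(\omega_+,\omega_0)$ with $\Psi(\omega)<0$.

\begin{lemma}\label{L:cell} We have $\E_k[(X^*)^\omega]\leq Ck^\omega$, $\E_k[\zeta^{\omega/\beta}]\leq Ck^\omega$ and $\E_k[J]\leq Ck^\alpha$. Divide types by $k$ and real time by $k^\beta$. Then the trajectory of the cell, its lifetime, and the types and birth times of its ranked children converge jointly in law to those of the self-similar cell with characteristics $(\Psi,-\beta)$, whose children are given by its negative jumps.
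\end{lemma}

\begin{proof} Let $\tau$ be the minimum of $\lceil k^\alpha\rceil$ and the exit time of $X$ from $[k/R,Rk]$, where $k=X_0$. For all but countably many $R\geq2$, (G1) implies that $X_\tau/k$ converges in law to the value of $Y$ at the analogous time. The $\omega$-th moment of this limit is less than $1$, by optional stopping for the martingale $\exp(\omega\xi(t)-t\Psi(\omega))$. By (G2),
$$\E_k[(X_\tau/k)^{\omega_0}]\leq(2R)^{\omega_0}+\lceil k^\alpha\rceil\max_{j\leq Rk}\E_j[(X_1/k)^{\omega_0};X_1>2j]\leq C .$$
Hence $\E_k[X_\tau^\omega]\leq\lambda_0k^\omega+C\ind_F(k)$ with $\lambda_0<1$ and $F$ finite. Let $\hat X$ be the chain obtained by iterating the stopping rule $\tau$. Its mean number of visits to $F$ is bounded by (G3). As in the proof of Lemma \ref{L:basic}, we get $\E_k[\hat X_n^\omega]\leq C\lambda^nk^\omega$ for some $\lambda<1$. The three bounds follow from Minkowski's inequality and
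$$X^*\leq R\sup_n\hat X_n,\qquad J\leq2\sum_n\hat X_n^\alpha,\qquad\sum_{t<J}X_t^{-\delta}\leq C\sum_n\hat X_n^\beta .$$

Let $c>0$ be small. Until $X$ first goes below $ck$, the rescaled clock $k^{-\beta}\sum\mathbf e_tX_t^{-\delta}$ converges to $\int Y^{-\delta}$ jointly with the path, by (G1) and the law of large numbers. Changing time by this clock turns the index $\alpha$ into $\beta$. After that time, the maximal type and the remaining lifetime have means at most $Cck$ and $C(ck)^\beta$. This gives the convergence of the trajectory and of the lifetime. By \eqref{E:cons}, the children are the negative jumps up to a bounded error. Since $\Lambda$ is infinite, $\xi(t)$ has no atoms for $t>0$, so the negative jumps of $Y$ have distinct sizes a.s. The ranked children and their birth times therefore converge as well.
\end{proof}

\begin{lemma}\label{L:check} The process of cells satisfies {\rm(A0)--(A4)} with $w=0$. The variable $\A$ is the intrinsic area, and $a>0$ on $(0,\infty)$.
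\end{lemma}

\begin{proof} Assumptions (A0) and (A4) follow from (G3). Let the $\gamma_i$ be the ranked absolute sizes of the negative jumps of $Y$, raised to the power $\omega_-$. By the compensation formula, $\mu(t)=1-\kappa(t\omega_-)/\Psi(t\omega_-)$ for $1\leq t\leq\rho$, and the intensity of the $\gamma_i$ has no atoms. So $\mu(1)=1$ and (A2) holds.

By Lemma \ref{L:cell}, $(s_i/s(k))$ converges coordinatewise to $(\gamma_i)$. The weight and the number of children of the cell are at most $CJ$, and $\E_k[J]=o(s(k))$ because $\alpha<\omega_-$. From $\E_k[\sum_iV_i]\leq\E_k[V]$ and $\E_j[V]\sim s(j)$, we deduce $\E_k[\sum_is_i]\leq(1+o(1))s(k)$. Scheff\'e's lemma gives (A1) with $w=0$. Then $(\A^{(n)})$ is the martingale which defines the intrinsic area. We also note that $\E_j[S]\leq Cs(j)$ for all $j$.

We turn to (A3). For $y=2^ik$ with $i\geq0$, let $E_y=\{y\leq X^*<2y\}$, so that $\P_k(E_y)\leq C2^{-i\omega}$. We claim that $\ind_{E_y}S/s(y)$ and $\ind_{E_y}s(y)/\sigma$ are bounded in every $L^N$, uniformly in $k$ and $i$. Given the claim, H\"older's inequality yields, for any $c\in(0,1)$,
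$$\E_k\big[(S/s(k))^p(S/\sigma)^2\big]\leq C_c\sum_{i\geq0}\big(s(2^ik)/s(k)\big)^p\,2^{-i\omega(1-c)} .$$
By Potter's bounds this is bounded in $k$ if $\rho<p<\omega/\omega_-$ and $c$ is small.

On $E_y$, the variable $S-s(k)$ is the sum of $\varpi+s(k'')$ over the steps made before $X$ reaches $2y$, with the convention $s(0)=0$. Each term is at most $Cs(y)$ by \eqref{E:cons}. At each step, the conditional mean of the sum of the remaining terms is at most $\max_{j<2y}\E_j[S]\leq Cs(y)$. Expanding the $N$-th power of the sum and conditioning successively, we bound its $N$-th moment by $N!(Cs(y))^N$. This is the first half of the claim.

For the second half, fix $c\in(0,1)$. The process $Y$ has infinitely many negative jumps on every initial time interval. So there are $c'>0$ and $j_0$ such that, from any type $j\geq j_0$, with probability at least $1-c$, the cell has two children of type at least $c'j$ before $X$ goes below $j/2$. By \eqref{E:cons} we have $k'\geq(k-C_*)/2$, so $X\geq j/5$ at that time if $j_0$ is large. Repeating the experiment, we see that the type $k_2$ of the second child satisfies $\P_j(k_2<z)\leq c^n$ as long as $5^{-n}j\geq j_0\vee(z/c')$. Since $c$ is arbitrary, $\P_j(k_2<z)\leq C_N(z/j)^N$ for every $N$ and all $z\geq1$. We apply this at the first time $X\geq y$, and use the regular variation of $s$. This proves the claim and (A3).

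For positivity we follow \cite{BCK}. Let $r_0$ be the essential infimum of $\A$. Given the $\gamma_i$, that of $\sum_{i\in I}\gamma_i\A_i$ is $r_0\sum_{i\in I}\gamma_i$. The variable $\sum_i\gamma_i$ has mean $1$, and it is not constant because $\mu(\rho)=1$. Hence $r_0=0$. Fix $r>0$. We know from Theorem \ref{T:cond}(ii) that $a$ is positive near infinity, so given the $\gamma_i$ we can choose $j$ with $a>0$ on $[r/(2\gamma_j),\infty)$. As $\sum_{i\neq j}\gamma_i\A_i<r/2$ with positive probability, the conditional density of $\A$, which is continuous, is positive at $r$. Fatou's lemma gives $a(r)>0$.
\end{proof}

This proof also shows that a large particle produces large cells with positive probability. The types allowed in Theorem \ref{T:gf} therefore belong to $\K_\infty$.

\subsection{Convergence of the conditioned trees}

A decorated measured tree is a compact rooted real tree with a finite measure and an upper semicontinuous function $g\geq0$. Its hypograph is the set of pairs $(z,t)$ with $0\leq t\leq g(z)$. Embed two such trees isometrically in a common space, and take the maximum of the distance between the roots, the Hausdorff distance between the hypographs, and the Prokhorov distance between the measures. The infimum over all embeddings is a complete separable metric on isomorphism classes \cite{BCR}.

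The tree of a growth-fragmentation is built by gluing the life spans of its cells and completing \cite{RW,BCR}. Its hypograph is the closure of the union of the hypographs of the trajectories. Its measure gives no mass to the life spans, and gives mass $\Gamma_u\A_u$ to the subtree of $u$ when the initial size is $1$.

\begin{lemma}\label{L:shape} The family $\Theta_y(T)=\T^{(y)}$ is a shape. The limit $\mathbf P_x$ is the joint law of the tree and the area of the growth-fragmentation $(\Psi,-\beta)$ started from $x^{1/\omega_-}$.
\end{lemma}

\begin{proof} Let $e_y$ be twice the sum of the height, the maximal decoration and the mass of $\T^{(y)}$. Then (S1) holds, because subtrees are attached at a single point.

Fix $t\in(\omega_-,\omega_+)$ and $1<t_1<t/\omega_-<t_2<\rho$. By Potter's bounds, $(j/k)^t\leq C((s(j)/s(k))^{t_1}+(s(j)/s(k))^{t_2})$. So \eqref{E:lyap} gives $\E_k[\sum_{|u|=n}k_u^t]\leq C\lambda^nk^t$. The height of $\T$ is at most $\sum_n\max_{|u|=n}\zeta_u$. Let $\mathcal H$ be the maximum of the decoration and of the height raised to the power $1/\beta$. Lemma \ref{L:cell} and Minkowski's inequality yield
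\begin{equation}\label{E:H}
\E_k[\mathcal H^t]\leq Ck^t ,
\end{equation}
and (S2) follows from Potter's bounds. The same computation gives \eqref{E:H} for the continuous tree started from any size $k>0$.

For (S3) we use the truncation argument of \cite{Dad,BCR}. By regular variation it suffices to take $y=s(k)$. We include in the coupling of Section \ref{S:not} all the convergences of Lemma \ref{L:cell}. Let $U$ be the set of words of length at most $n$ with letters at most $N$, and let $\partial U$ be the set of children of $U$ which are not in $U$. Truncate the trees by collapsing the subtree of each $v\in\partial U$ to its root, where we put its mass.

The truncated discrete tree converges in probability to the truncated continuous one. Indeed, it consists of finitely many segments, whose lengths, hypographs and gluing points converge. The masses of the collapsed subtrees converge in $\ell^1$ by Lemma \ref{L:basic}, and the weights of the cells of $U$ are negligible.

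By \eqref{E:H}, given the cells of $U$, the probability that some collapsed subtree has $\mathcal H>ck$ is at most $Cc^{-t}\sum_{v\in\partial U}(k_v/k)^t$. By \eqref{E:coupl} and Potter's bounds, this sum converges in probability to $\sum_{v\in\partial U}\Gamma_v^{t/\omega_-}$. Since $\mu(t/\omega_-)<1$, the latter has a small mean when $n$ and then $N$ are large. The truncation error is thus small in probability for both trees, and (S3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gf}] By Lemmas \ref{L:check} and \ref{L:shape}, Theorem \ref{T:cond} applies, with $s(k)/m\to x^{\omega_-}$. It only remains to identify $\Pi_0$ when $\xi$ has no positive jumps.

We recall the following facts from \cite[Section 4.3]{BCK}. The canonical measure satisfies $\mathcal N_0^-(\A>r)<\infty$ for all $r>0$, and $\mathcal N_0^-(\,\cdot\mid\A=1)$ is obtained from $\mathcal N_0^-(\,\cdot\mid\A>1)$ by rescaling to unit area. The event that the Eve cell reaches the level $z>0$ has measure $z^{\omega_--\omega_+}$. Given this event, the system after the hitting time has the law denoted there by $\mathcal Q_z^-$. By the spinal decomposition \cite{BBCK,BCR}, its tree $\T_z$ is distributed as the tree started from $z$, biased by $z^{-\omega_-}\A$.

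As $z\to0$, $\T_z$ converges to the whole tree $\T$, $\mathcal N_0^-$-almost everywhere. Indeed, $\A<\infty$ implies that the $\omega_-$-th powers of the jumps of Eve are summable. By \eqref{E:H}, the variables $\mathcal H^t$ of the subtrees grafted on Eve are then summable, and so are their areas.

Write $\widehat\T$ for a tree rescaled to unit area, and let $F$ be continuous with compact support in $(0,\infty)$. By dominated convergence,
$$\mathcal N_0^-\big[\varphi(\widehat\T)F(\A)\big]=\lim_{z\to0}z^{-\omega_+}\,\mathbf P_{z^{\omega_-}}\big[\varphi(\widehat\T)\,\A F(\A)\big]=\lim_{z\to0}z^{-\omega_+}\,\mathbf P_{z^{\omega_-}}\big[\Pi_{z^{\omega_-}/\A,\,1}(\varphi)\,\A F(\A)\big],$$
where the second equality uses scaling and the uniqueness of the continuous disintegration. Now $\Pi_{z^{\omega_-}/r,\,1}(\varphi)\to\Pi_0(\varphi)$ uniformly for $r$ in the support of $F$. Comparing with the case $\varphi=1$, we find that the limit is $\Pi_0(\varphi)\,\mathcal N_0^-[F(\A)]$. Hence $\widehat\T$ has law $\Pi_0$ under $\mathcal N_0^-(\,\cdot\mid\A>1)$.
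\end{proof}

\subsection{Planar maps with a given number of vertices}

We end with two examples, and refer to \cite{Cur} for background on peeling. In both, the particles are the holes of a branching peeling exploration. With $\delta=0$ and unit lifetimes, $\T$ is the peeling tree. With $\delta=1$ and exponential lifetimes, which is allowed when $\alpha>1$, all boundary edges are peeled at the same rate. Then $\T$ is the tree of the cycles obtained by slicing the map at all first-passage distances from the root face, for exponential lengths on the dual edges.

\paragraph{Triangulations.} In a critical Boltzmann triangulation of the $k$-gon, a peeling step either finds a new vertex ($k'=k+1$ and $\varpi=1$), or splits the hole with $k'+k''=k+1$, or closes a hole of perimeter $2$. Assumption (G1) is proved in \cite{BCK18}, with $\alpha=3/2$, $\omega_-=2$ and $\omega_+=3$, and (G2) is trivial. The volume is the number of inner vertices. It takes all positive values, its mean is asymptotic to a multiple of $k^2$, and the number of particles is $O(V+k)$. So (G3) holds. Theorem \ref{T:gf} thus applies to uniform triangulations of the $k$-gon with $m$ inner vertices whenever $k/\sqrt m$ has a finite limit. The case $k=1$ corresponds to uniform rooted triangulations of the sphere, and the limit is then $\mathcal N_0^-(\,\cdot\mid\A=1)$.

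\paragraph{Stable maps.} For the critical bipartite Boltzmann maps of \cite[Section 6]{BBCK}, with parameter $\theta\in(1/2,3/2)$, the type is the half-perimeter. Splittings satisfy $k'+k''=k-1$, and $\varpi$ counts the holes of type $0$ created by a splitting, which are the vertices. Assumption (G1) is proved there, with $\alpha=\theta$, $\omega_-=\theta+1/2$ and $\omega_+=\theta+3/2$. For $j>2k$ one has $\P_k(X_1=j)\leq Ck^{1+\theta}j^{-2-2\theta}$, which gives (G2) for any $\omega_0\in(\omega_+,2\theta+1)$. The mean number of edges is finite, and the mean number of vertices is asymptotic to a multiple of $k^{\theta+1/2}$. Aperiodicity holds because all large even face degrees are allowed. Theorem \ref{T:gf} therefore gives the scaling limit of $\T$ for these maps with exactly $m$ vertices. Here the cells have positive jumps, and the law $\Pi_0$ plays the role of the conditioned canonical measure.

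\end{document}
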